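\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\bB{{\mathbf B}}
\newcommand\bG{{\mathbf G}}
\newcommand\bI{{\mathbf I}}
\newcommand\bJ{{\mathbf J}}
\newcommand\bP{{\mathbf P}}
\newcommand\bS{{\mathbf S}}
\newcommand\bT{{\mathbf T}}
\newcommand\bU{{\mathbf U}}
\newcommand\bW{{\mathbf W}}
\newcommand\bX{{\mathbf X}}
\newcommand\bb{{\mathbf b}}
\newcommand\bi{{\mathbf i}}
\newcommand\bs{{\mathbf s}}
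\newcommand\bt{{\mathbf t}}
\newcommand\bu{{\mathbf u}}
\newcommand\bv{{\mathbf v}}
\newcommand\bw{{\mathbf w}}
\newcommand\bx{{\mathbf x}}
\newcommand\by{{\mathbf y}}
\newcommand\BF{{\mathbb F}}
\newcommand\BQ{{\mathbb Q}}
\newcommand\BR{{\mathbb R}}
\newcommand\BT{{\mathbb T}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\inv{^{-1}}
\newcommand\eps{\varepsilon}
\newcommand\lexp[2]{{}^{#1}#2}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\St{St}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Dist{Dist}
\DeclareMathOperator\dlog{dlog}

\begin{document}
\title[Factorizations of the Frobenius]{Factorizations of the Frobenius on parabolic Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Digne and Michel constructed an action of a monoid of braids on the parabolic Deligne-Lusztig varieties which occur in the Brou\'e conjecture, by composing ``partial Frobenius'' maps. We prove a converse: every equivariant factorization of the Frobenius between irreducible Deligne-Lusztig varieties is given by such a map. We also show that in every characteristic these maps satisfy only the relations which hold in the braid monoid. The monoid of Digne and Michel can thus be recovered from the geometry. Our main tool is a copy of the Steinberg module in the logarithmic forms, which allows one to follow the map to the flag variety through an inseparable morphism.
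\end{abstract}
\maketitle

\section{Introduction}
In this paper we study the equivariant morphisms between the Deligne-Lusztig varieties of a finite reductive group, and determine those through which the Frobenius factors.

Let $\bG$ be a connected reductive group over $k=\overline\BF_p$, and let $F$ be an isogeny of $\bG$ with a power $F^\delta$ which is a split Frobenius endomorphism. It induces an automorphism $\phi$ of the Weyl group $W$ and of the braid monoid $B^+$. In \cite{DM}, Digne and Michel attach a $\bG^F$-variety $\bX(\bI,\bw\phi)$ to a set $\bI$ of generators of $B^+$ and a suitable $\bw\in B^+$. When $\bw$ lies in the lift $\bW$ of $W$, these are the varieties which define Lusztig induction. A suitable left-divisor $\bv$ of $\bw$ defines a morphism $D_\bv$ to another such variety, through which $F$ factors; this goes back to \cite{DL} and \cite{BM} for $\bI=\emptyset$. The main construction of \cite{DM} obtains, by composing these morphisms, an action of a whole centralizer $B^+_\bw$ on each of the varieties which occur in the Brou\'e conjecture. We show that this action is faithful, and describe its image without reference to braids.

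In the first part $F$ is a Frobenius endomorphism. Let $\bw,\bw'\in\bW$, with $\bX(\bw\phi)$ irreducible. We prove that every dominant $\bG^F$-equivariant morphism $\bX(\bw\phi)\to\bX(\bw'\phi)$ through which $F$ factors is one of the $D_\bv$. This is contained in Theorem \ref{factor}, which also deals with longer braids. The parabolic version is Corollary \ref{factor parabolic}.

In the second part we prove that distinct braids give distinct morphisms (Theorem \ref{faithful}). Here there is no condition on $p$, $F$, $\bI$ or $\bw$. Together the two results identify $B^+_\bw$, for $\bw\in\bW$, with the monoid of those endomorphisms of $\bX(\bI,\bw\phi)$ which are composed of factors of the Frobenius (Theorem \ref{main} and Corollary \ref{broue}).

One would like $B^+_\bw$ to account for all the bijective equivariant endomorphisms. We show in the last section that this is false for $\mathrm{Sp}_4(\BF_2)$. We have not been able to decide the corresponding question for the group generated by $B^+_\bw$.

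The earlier converse results known to us concern Coxeter varieties. The automorphisms of the Drinfeld half-space were found by R\'emy, Thuillier and Werner \cite{RTW}, and its separable endomorphisms by Langer \cite{Langer}. Muller \cite{Muller} has extended their results to Coxeter varieties in general; in particular he shows that these have no non-trivial equivariant automorphism. As in \cite{Langer} and \cite{Muller}, we start from the logarithmic canonical bundle, which was computed by Hansen \cite{Hansen}. An inseparable morphism pulls back every form of top degree to zero, so we use traces instead.

The braid group is known to act faithfully on the bosonic extension of a quantum group, by Kashiwara, Kim, Oh and Park \cite{KKOP}. Our Proposition \ref{free} is an analogue of their result for sequences of flags; the main difficulty for us is to pass from arbitrary sequences to those which are periodic under $F$. We do not consider the action on $\ell$-adic cohomology, for which we refer to the recent work of Eteve \cite{Eteve}.

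\section{The category $\cD$}
Replacing $\bG$ with the simply connected cover of its derived group changes none of the varieties below, and only weakens our assumptions of equivariance. We thus assume $\bG$ semi-simple and simply connected. By a point of a variety we mean a closed point.

We fix an $F$-stable maximal torus $\bT$ and an $F$-stable Borel subgroup $\bB_0=\bT\bU$, with opposite $\bT\bU^-$. They define a Coxeter system $(W,S)$, simple roots $\alpha_s$ and fundamental weights $\omega_s$; we set $\rho=\sum_s\omega_s$. We write $\bw\in\bW$ for the lift of $w\in W$, and $\preccurlyeq$ for left-divisibility in $B^+$. Let $\cB$ be the variety of Borel subgroups, and $\cL$ the ample line bundle on $\cB$ attached to $\rho$.

\subsection*{Deligne-Lusztig varieties}
For $\bb=\bs_1\dotsm\bs_l\in B^+$, let $\cO(\bb)$ be the variety of sequences
$$\bB_1\xrightarrow{s_1}\bB_2\to\dots\xrightarrow{s_l}\bB_{l+1}$$
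in $\cB$, where the arrows denote relative positions. By \cite{Deligne} it is independent of the word, up to a canonical isomorphism compatible with concatenation. Thus for each $\bx\preccurlyeq\bb$ a point of $\cO(\bb)$ determines a Borel subgroup $\bB(\bx)$, the one reached after reading $\bx$ in a word for $\bb$ which begins with a word for $\bx$.

The subvariety $\bX(\bb\phi)$ defined by $\bB_{l+1}=F(\bB_1)$ is smooth of pure dimension $l(\bb)$. It is irreducible if and only if the support of $\bb$ meets every $\phi$-orbit in $\bS$ (see \cite[\S7]{DM}). We denote by $\beta:\bX(\bb\phi)\to\cB$ the first projection. For $\bw\in\bW$ it identifies $\bX(\bw\phi)$ with $\{\bB\mid\bB\xrightarrow wF(\bB)\}$. If $\bb\notin\bW$ the relative position of $\bB_1$ and $\bB_{l+1}$ is always of length less than $l(\bb)$, so the image of $\beta$ has dimension less than $l(\bb)$.

\subsection*{Cyclic conjugacy}
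We recall what we need from \cite[\S\S3, 5 and 7]{DM}. We set $\bb^\bv=\bv\inv\bb\phi(\bv)$ and $\bb^{(n)}=\bb\phi(\bb)\dotsm\phi^{n-1}(\bb)$.

The objects of $\cD$ are the pairs $(\bI,\bb\phi)$, where $\bI\subset\bS$, no element of $\bI$ left-divides $\bb$, and $\bb\inv\bI\bb=\phi(\bI)$. A \emph{simple} morphism $(\bI,\bb\phi)\to(\bJ,\bb^\bv\phi)$ is a $\bv\preccurlyeq\bb$ such that $\bJ=\bv\inv\bI\bv\subset\bS$. The morphisms of $\cD$ are the products in $B^+$ of composable simple morphisms. Each morphism with source $(\bI,\bb\phi)$ left-divides some $\bb^{(n)}$, which is itself a morphism. If $\bu\preccurlyeq\bv$ are morphisms with the same source, then $\bu\inv\bv$ is a morphism.

For a simple morphism $\bv$, the map $(x,y)\mapsto(y,F(x))$ on $\cO(\bv)\times_\cB\cO(\bv\inv\bb)$ restricts to
$$D_\bv:\bX(\bb\phi)\to\bX(\bb^\bv\phi).$$
This extends to all morphisms, with $D_{\bu\bv}=D_\bv\circ D_\bu$ and $D_\bb=F$. The $D_\bv$ are finite, bijective and $\bG^F$-equivariant. The varieties $\bX(\bI,\bb\phi)$, and the $D_\bv$ between them, are defined in the same way with parabolic subgroups. Sending a Borel subgroup to the parabolic subgroup of given type which contains it gives a finite \'etale covering
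$$\varpi:\bX(\bb\phi)\to\bX(\bI,\bb\phi),$$
which commutes with $\bG^F$ and with the $D_\bv$.

\subsection*{The canonical bundle}
Let $\overline\cO$ be the compactification of $\cO(\bs_1\dotsm\bs_l)$ obtained by allowing $\bB_j=\bB_{j+1}$, let $D$ be its boundary, and let $p',p''$ be its first and last projections to $\cB$. The following formula is well known.

\begin{lemma}\label{canonical}
The relative canonical bundle $\omega_{p''}$ satisfies $\omega_{p''}(D)\simeq p^{\prime\prime*}\cL\otimes p^{\prime*}\cL\inv$. The same holds with $p'$ and $p''$ exchanged.
\end{lemma}
\begin{proof}
If $l=1$ then $p''$ is a $\mathbb P^1$-bundle with section $D$. Both sides have degree $-1$ on the fibers and are trivial on $D$, so they are isomorphic. The general case follows by multiplying the formulae for the $l$ steps.
\end{proof}
The isomorphism is $\bG$-equivariant, since $\overline\cO$ is complete and connected and $\bG$ has no non-trivial character.

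\part*{I. Factorizations of the Frobenius}
In this part $F$ is the Frobenius endomorphism attached to an $\BF_q$-structure on $\bG$, split or not.

\section{Logarithmic forms and the Steinberg module}
Let $\St=H^0(\cB,\cL^{q-1})$. We use two classical facts. First, $\St$ is a simple $\bG$-module whose restriction to $\bG^F$ is simple and projective \cite{Steinberg}. Second, let $v^+\in\St^*$ be a highest weight vector, of weight $(q-1)\rho$, and let $\bU^-_F$ be the scheme-theoretic kernel of $F$ on $\bU^-$. Then $\mu\mapsto\mu v^+$ is a bijection from $\Dist(\bU^-_F)=k[\bU^-_F]^*$ onto $\St^*$ (see \cite[II.3.18]{Jantzen}).

\subsection*{Frobenius neighborhoods}
For a point $y$ of a variety $Y$, let $Y_{[y]}$ be the subscheme defined by the $q$-th powers of the functions which vanish at $y$. If $\bB\xrightarrow u\bB'$, we set
$$N(\bB,\bB')=\{\bB''\in\cB\mid\bB''\xrightarrow u\bB'\}_{[\bB]}.$$
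This is a subscheme of $\cB_{[\bB]}$ of length $q^{l(u)}$. We call a linear form on a module \emph{non-degenerate} if its kernel contains no non-zero submodule.

\begin{lemma}\label{span}
Let $\bB\xrightarrow u\bB'$ be Borel subgroups.
\begin{enumerate}
\item[(i)] The restriction $\St\to H^0(\cB_{[\bB]},\cL^{q-1})$ is bijective.
\item[(ii)] Let $i:Z\to\cB_{[\bB]}$ be a morphism from a finite scheme. Let $\tau$ be a linear form on $H^0(Z,i^*\cL^{q-1})$ which induces on $\St$ a non-zero multiple of the evaluation at $\bB'$. Then $Z$ has length at least $q^{l(u)}$.
\item[(iii)] If further $i$ is a closed immersion and $\tau$ is non-degenerate, then $Z=N(\bB,\bB')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The statement is invariant by $\bG$, so we may assume $\bB=\bB_0$ and $\bB'=\lexp u\bB_0$. We identify $\bU^-$ with its orbit through $\bB_0$, and $\sigma\in\St$ with the function $x\mapsto\langle xv^+,\sigma\rangle$ on $\bU^-$. Then $\cB_{[\bB]}=\bU^-_F$, and the map in (i) is the transpose of $\mu\mapsto\mu v^+$, whence (i).

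The scheme $N=N(\bB,\bB')$ is $\bU^-_F\cap\lexp u\bU$. Its algebra is $k[z_\gamma]/(z_\gamma^q)$, where $z_\gamma$ runs over the root coordinates of $\bU^-\cap\lexp u\bU$. Let $\mu\in\Dist(\bU^-_F)$ be the form which restricts a function to $N$ and takes the coefficient of $\prod_\gamma z_\gamma^{q-1}$. It is non-degenerate on $k[N]$, since every non-zero ideal contains this monomial. Its weight is $(q-1)\sum\gamma=(q-1)(u\rho-\rho)$. Hence $\mu v^+$ spans the weight space of $\St^*$ for the extremal weight $(q-1)u\rho$. So does the evaluation at $\bB'$.

By (i), the direct image of $\tau$ is thus a non-zero multiple of $\mu$. The ideal of the image of $i$ is killed by $\mu$, so it maps to zero in $k[N]$. Hence this image contains $N$, which gives (ii). In the situation of (iii), $\tau$ kills the ideal of $N$ in $Z$, so this ideal is zero.
\end{proof}

\subsection*{Traces}
Let $Y$ be smooth and irreducible of dimension $l$. We denote by $\Lambda(Y)$ the space of regular $l$-forms on $Y$ which have at most a simple pole along every prime divisor of every normal variety birational to $Y$. A form $\dlog h_1\wedge\dots\wedge\dlog h_l$ has at most a simple pole along any such divisor. Hence $\Lambda(Y)=H^0(\overline Y,\omega_{\overline Y}(D))$ whenever $\overline Y$ is a smooth compactification whose boundary $D$ is a divisor with simple normal crossings. In particular $\Lambda(\Gm^l)$ has dimension one.

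A finite surjective morphism $f:Y\to Y'$ between smooth irreducible varieties is flat. Duality theory \cite[Chapter III]{RD} provides a trace $\Tr_f:f_*\omega_Y\to\omega_{Y'}$, which identifies $f_*\omega_Y$ with $\mathcal Hom(f_*\cO_Y,\omega_{Y'})$. It is compatible with composition and with restriction to open subsets of $Y'$. When $f$ is \'etale it is the sum over the fibers.

\begin{lemma}\label{trace}
We have $\Tr_f(\Lambda(Y))\subset\Lambda(Y')$.
\end{lemma}
\begin{proof}
Let $\eta\in\Lambda(Y)$, and let $E$ be a prime divisor on a normal variety $V'$ birational to $Y'$. Let $V$ be the normalization of $V'$ in $k(Y)$. Shrinking $V'$ around the generic point of $E$, we may assume that $V$ and $V'$ are smooth, that $E$ has an equation $h$, and that all the poles of $\eta$ on $V$ lie over $E$. Then $h\eta$ is regular on $V$, so $h\Tr_f(\eta)=\Tr_f(h\eta)$ is regular on $V'$.
\end{proof}

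The quotient by $\bU^{-F}$ used in the next proof was introduced by Lusztig \cite{Lusztig} for Coxeter elements; see \cite{Dudas} for other elements.

\begin{proposition}\label{multiplicity}
Assume $\bX=\bX(\bb\phi)$ irreducible. There is a $\bG^F$-equivariant isomorphism $\omega_\bX\simeq\beta^*\cL^{q-1}$ for which $\beta^*$ maps $\St$ to $\Lambda(\bX)$, and this map spans $\Hom_{\bG^F}(\St,\Lambda(\bX))$.
\end{proposition}
\begin{proof}
Let $\overline\bX\subset\overline\cO$ be defined by $p''=F\circ p'$. The differential of $F$ is zero, and $p''$ is smooth on every stratum of $\overline\cO$. Hence $\overline\bX$ is smooth, its boundary has simple normal crossings, and its tangent bundle is the restriction of the relative tangent bundle of $p''$. Since $F^*\cL\simeq\cL^q$, Lemma \ref{canonical} gives $\omega_{\overline\bX}(D)\simeq p^{\prime*}\cL^{q-1}$. We get a non-zero equivariant map $\beta^*:\St\to\Lambda(\bX)$.

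Let $\bX^\circ\subset\bX$ be the open subset where each $\bB_j$ is of the form $\lexp{u_j}\bB_0$ with $u_j\in\bU^-$. If $y_s$ parametrizes the root subgroup for $-\alpha_s$, we have there $u_{j+1}=u_jy_{s_j}(t_j)$ with $t_j\ne0$. Thus
$$\bX^\circ\simeq\{(u,t)\in\bU^-\times\Gm^l\mid u\inv F(u)=y_{s_1}(t_1)\dotsm y_{s_l}(t_l)\},$$
which by Lang's theorem is a Galois \'etale covering of $\Gm^l$ with group $\bU^{-F}$.

As $\St$ is free over the $p$-group $\bU^{-F}$, there is $\sigma\in\St$ such that $\sigma_0=\sum_{u\in\bU^{-F}}u\sigma$ is non-zero. For $\iota\in\Hom_{\bG^F}(\St,\Lambda(\bX))$, the form $\iota(\sigma_0)$ is the pull-back of the trace of $\iota(\sigma)$ to $\Gm^l$. By Lemma \ref{trace} it lies in a line independent of $\iota$. Since $\St$ is simple, $\iota$ is determined by $\iota(\sigma_0)$, whence the result.
\end{proof}

\begin{corollary}\label{identity}
Let $f:\bX\to\bX'$ be a finite surjective $\bG^F$-equivariant morphism between irreducible varieties of the form $\bX(\bb\phi)$. There is $c_f\in k$ such that for each $x'\in\bX'$, with scheme-theoretic fiber $Z$, there is a non-degenerate linear form $\tau$ on $H^0(Z,\beta^*\cL^{q-1})$ satisfying
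$$\tau(\beta^*\sigma)=c_f\,\sigma(\beta(x'))\quad\text{for all $\sigma\in\St$}.$$
These constants satisfy $c_{g\circ f}=c_gc_f$.
\end{corollary}
\begin{proof}
By Lemma \ref{trace} and Proposition \ref{multiplicity} we may define $c_f$ by $\Tr_f\circ\beta^*=c_f\beta^*$. We take for $\tau$ the fiber of $\Tr_f$ at $x'$, whose target is the fiber of $\cL^{q-1}$ at $\beta(x')$.
\end{proof}

\section{Factors of the Frobenius}
We will use the following remark. Let $f:Y\to Y'$ be a finite, flat and bijective morphism of varieties. If a morphism with source $Y$ is constant on each scheme-theoretic fiber of $f$, then it factors through $f$. Indeed, a function pulled back by this morphism gives a local section of the vector bundle $f_*\cO_Y/\cO_{Y'}$ which vanishes at every point.

\begin{theorem}\label{factor}
Assume $\bX(\bb\phi)$ irreducible, and let $\bv\in\bW$ be a left-divisor of $\bb$. Let $f:\bX(\bb\phi)\to\bX(\bb'\phi)$ be a dominant $\bG^F$-equivariant morphism through which $D_\bv$ factors. Then
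\begin{enumerate}
\item[(i)] $f=h\circ D_\bu$, where $\bu\preccurlyeq\bv$ and $h:\bX(\bb^\bu\phi)\to\bX(\bb'\phi)$ is an isomorphism such that $\beta\circ h=\beta$.
\item[(ii)] If one of $\bb'$ and $\bb^\bu$ is in $\bW$, then $\bb'=\bb^\bu$ and $f=D_\bu$.
\end{enumerate}
\end{theorem}
Note that for $\bb\in\bW$ we may take $\bv=\bb$, in which case $D_\bv=F$.
\begin{proof}
Write $D_\bv=g\circ f$. Since $D_\bv$ is finite and bijective and $f$ is dominant, both $f$ and $g$ are finite and bijective, $g$ is equivariant, and $\bX(\bb'\phi)$ is irreducible.

Let $x\in\bX(\bb\phi)$, and set $\bB=\beta(x)$ and $\bB'=\beta(f(x))$. We have $\beta(D_\bv(x))=\bB(\bv)$. Define $u,u'\in W$ by
$$\bB\xrightarrow u\bB'\xrightarrow{u'}\bB(\bv).$$
Let $Z_\bv$ and $Z_f$ be the scheme-theoretic fibers of $D_\bv$ and $f$ through $x$, and $Z_g$ that of $g$ through $f(x)$. The fiber $Z_\bv$ is obtained by fixing the component in $\cO(\bv\inv\bb)$ and the image by $F$ of the first Borel subgroup. Hence $\beta$ maps it isomorphically onto $N(\bB,\bB(\bv))$. In particular $\deg f\cdot\deg g=q^{l(v)}$.

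By Lemma \ref{span}(i), $\St$ maps onto $H^0(Z_\bv,\beta^*\cL^{q-1})$. Thus $c_{D_\bv}\ne0$ in Corollary \ref{identity}, and it follows that $c_f\ne0$ and $c_g\ne0$. As $Z_f\subset Z_\bv$, Lemma \ref{span}(iii) gives
\begin{equation}\label{fiber}
\beta(Z_f)=N(\bB,\bB'),\quad\text{so that}\quad\deg f=q^{l(u)}.
\end{equation}
Since $f$ is faithfully flat, the algebra of $Z_g$ embeds in that of $Z_\bv$. The elements of its maximal ideal thus have zero $q$-th power, so $\beta$ maps $Z_g$ to $\cB_{[\bB']}$. Lemma \ref{span}(ii) gives $\deg g\ge q^{l(u')}$.

We have shown $l(u)+l(u')\le l(v)$. Since $\bB\xrightarrow v\bB(\bv)$, this forces $\bv=\bu\bu'$ and $\bB'=\bB(\bu)$. So far $\bu$ depends on $x$. But $\bX(\bb\phi)$ is irreducible and is covered by the finitely many closed subsets on which $\beta\circ f=\beta\circ D_\bu$, so the same $\bu$ works for all $x$. By (\ref{fiber}), $f$ and $D_\bu$ then have the same scheme-theoretic fibers. Each factors through the other, whence (i).

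By (i), if $\beta$ is an immersion on one of $\bX(\bb^\bu\phi)$ and $\bX(\bb'\phi)$, then it is an immersion on the other, with the same image. Hence both braids are in $\bW$, they are equal, and $h=\Id$.
\end{proof}

In the parabolic case we ask that morphisms respect the coverings $\varpi$.

\begin{definition}
Let $(\bI,\bw\phi)$ and $(\bJ,\bw'\phi)$ be objects of $\cD$ with $\bw,\bw'\in\bW$. A morphism $f:\bX(\bI,\bw\phi)\to\bX(\bJ,\bw'\phi)$ is a \emph{factor of the Frobenius} if $F$ factors through $f$, and $f$ lifts to a bijective $\bG^F$-equivariant morphism $\tilde f:\bX(\bw\phi)\to\bX(\bw'\phi)$.
\end{definition}
For $\bI=\bJ=\emptyset$ this only says that $f$ is dominant and equivariant and that $F$ factors through it.

\begin{corollary}\label{factor parabolic}
Let $(\bI,\bw\phi)$ be an object of $\cD$ with $\bw\in\bW$ and $\bX(\bw\phi)$ irreducible. The factors of the Frobenius with source $\bX(\bI,\bw\phi)$ are exactly the $D_\bu$, for $\bu$ a simple morphism with source $(\bI,\bw\phi)$ such that $\bw^\bu\in\bW$.
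\end{corollary}
\begin{proof}
These $D_\bu$ are factors of the Frobenius, since $F=D_{\bu\inv\bw}\circ D_\bu$.

Conversely, let $f$ and $\tilde f$ be as in the definition. Then $f$ is finite and bijective, hence so is $\tilde f$. Let $K'\subset K$ and $L'\subset L$ be the extensions of function fields given by $f$ and $\tilde f$; they are purely inseparable. We have $K^q\subset K'$, and $L/K$ is separable. So $L'L^q$ is both separable and purely inseparable over $L'$, that is $L^q\subset L'$. As $\bX(\bw'\phi)$ is normal, $F$ factors through $\tilde f$. By Theorem \ref{factor} we get $\tilde f=D_\bu$, with $\bu\preccurlyeq\bw$ and $\bw'=\bw^\bu$.

It remains to show that $u\inv Iu=J$. Let $g\in\bG$ be such that $g\inv F(g)$ represents $w$. For $y\in W$ commuting with $w\phi$, the point $\lexp{gy}\bB_0$ lies in $\bX(\bw\phi)$, and $D_\bu$ maps it to $\lexp{gyu}\bB_0$. Since $f$ is injective, two points are in the same fiber of $\varpi$ if and only if their images by $\tilde f$ are. Hence for such a $y$ we have $y\in W_I$ if and only if $u\inv yu\in W_J$. We apply this to $y=w_I$ and to $y=uw_Ju\inv$, where $w_I$ and $w_J$ are the longest elements. We get $u\inv w_Iu\in W_J$ and $uw_Ju\inv\in W_I$.

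Since $\bu\preccurlyeq\bw$, the element $u$ is $I$-reduced. Thus $u\inv$ maps the positive roots of $W_I$ to positive roots. These are made negative by $u\inv w_Iu\in W_J$, so are roots of $W_J$. Since $\phi(\bu)$ right-divides $\bw'$, the element $u$ is also reduced-$J$, and in the same way $u$ maps the positive roots of $W_J$ to positive roots of $W_I$. Hence $u\inv Iu=J$, so that $\bu$ is a simple morphism and $f=D_\bu$.
\end{proof}

\part*{II. Faithfulness}
In this part $F$ is again any isogeny with a power which is a Frobenius endomorphism.

\section{Sequences of flags}\label{sequences}
We fix $\bb=\bs_1\dotsm\bs_l$ whose support meets every $\phi$-orbit, and extend this word to $\bi=(s_j)_{j\in\BZ}$ by $s_{j+l}=\phi(s_j)$. We write $j^-<j<j^+$ for the neighboring indices which carry the letter $s_j$.

For each $s$ we choose a morphism $\mathrm{SL}_2\to\bG$, giving root subgroups $x_s$ and $y_s$ and the image $\dot s$ of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. We do it so that $F(x_s(c))=x_{\phi(s)}(c^{q_s})$ and $F(y_s(c))=y_{\phi(s)}(c^{q_s})$. Here the $q_s$ are powers of $p$ whose product over a $\phi$-orbit is greater than $1$.

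\subsection*{Moves}
Let $\Omega(\bi)$ be the set of sequences $(\bB_j)_{j\in\BZ}$ with $\bB_j\xrightarrow{s_j}\bB_{j+1}$. It is the image of the set $\tilde\Omega(\bi)$ of sequences $(g_j\bU)_{j\in\BZ}$ with $g_j\inv g_{j+1}\in\bU\dot s_j\bU$. A sequence of either kind is \emph{periodic} if $F$ maps its $j$-th term to its $(j+l)$-th term for all $j$. The periodic sequences of $\Omega(\bi)$ are the points of $\bX(\bb\phi)$.

A \emph{move} is either a shift of the indices by $\pm1$, or a braid relation applied in $(s_1,\dots,s_l)$ and in all its translates by multiples of $l$. The $\dot s$ satisfy the braid relations. Hence a move $\bi\to\bi'$ induces compatible bijections $\tilde\Omega(\bi)\to\tilde\Omega(\bi')$ and $\Omega(\bi)\to\Omega(\bi')$ (see \cite[\S7]{DM}). They are $\bG$-equivariant and preserve periodicity, and each new term is a regular function of finitely many old terms. Every $D_\bv$ is the restriction to periodic sequences of a composite of moves. The aim of this section is the following.

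\begin{proposition}\label{rigid}
Let $\gamma$ be a composite of moves from $\bi$ to $\bi$. If $\gamma$ fixes the periodic sequences of $\Omega(\bi)$, then it fixes all of $\Omega(\bi)$.
\end{proposition}

\subsection*{Coordinates}
We use the coordinates familiar from the theory of cluster algebras; compare \cite{BFZ} and \cite{GS}. Let $\Delta_s$ be the regular function on $\bG/\bU$ such that $\Delta_s(uh\bU)=\omega_s(h)$ for $u\in\bU^-$ and $h\in\bT$. We set $a_j=\Delta_{s_j}(g_{j+1}\bU)$. For $s\ne s_j$ we have $\Delta_s(g_{j+1}\bU)=\Delta_s(g_j\bU)$.

If no $a_j$ vanishes, we can write $g_j\bU=u_jh_j\bU$ with $u_j\in\bU^-$ and $h_j\in\bT$. Then $\omega_s(h_j)=a_i$, for $i$ the largest index less than $j$ such that $s_i=s$. Since $y_s(t)\in\bU\dot s\alpha_s^\vee(t)\bU$, the conditions defining $\tilde\Omega(\bi)$ read
\begin{equation}\label{recursion}
u_{j+1}=u_jy_{s_j}(t_j),\qquad h_{j+1}=\alpha_{s_j}^\vee(t_j)\inv s_j(h_j),
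\end{equation}
where
\begin{equation}\label{t}
t_j=(a_{j^-}a_j)\inv\prod_{s\ne s_j}\omega_s(h_j)^{-\langle\alpha_{s_j},\alpha_s^\vee\rangle}.
\end{equation}
Thus $u_1\in\bU^-$ and the $a_j\in k^\times$ are free coordinates on this part of $\tilde\Omega(\bi)$. Its image is dense in any finite truncation. A $\bU^-$-invariant regular function of finitely many $g_j\bU$ is therefore given by a Laurent polynomial in the $a_j$, and is determined by it.

\begin{lemma}\label{denominator}
Let $P$ be such a function. If $a_i$ occurs in $P$ with a negative exponent, then $P$ has two monomials whose ratio is a non-zero rational power of $t_{i^+}/t_i$.
\end{lemma}
\begin{proof}
Let $r=s_i$. By (\ref{t}) we have $t_i=M/a_i$ and $t_{i^+}=M'/a_i$, where $M$ and $M'$ are distinct monomials in the other $a_j$. Give these $a_j$ non-zero values such that $M'=-M$, and set $a_i=\eps$ and $u_i=1$. We claim that each $g_j\bU$ has a limit at $\eps=0$.

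The terms with $j\le i$ do not depend on $\eps$. Let
$$m(\eps)=y_r(M/\eps)\alpha_r^\vee(\eps)=n(\eps)\,x_r((M\eps)\inv),$$
where $n(\eps)$ is the image of $\left(\begin{smallmatrix}\eps&-1/M\\M&0\end{smallmatrix}\right)$, which is regular at $\eps=0$. For $i<j\le i^+$, equations (\ref{recursion}) and (\ref{t}) give
$$h_j=\alpha_r^\vee(\eps)h'_j,\qquad u_j=m(\eps)\,c_j\,\alpha_r^\vee(\eps)\inv,$$
where $h'_j\in\bT$ and $c_j$ do not depend on $\eps$, and $c_j$ is a product of elements $y_s(t)$ with $s\ne r$. Such elements commute with $x_r(k)$. Hence $g_j\bU=n(\eps)c_jh'_j\bU$ for these $j$, and
$$u_{i^++1}=m(\eps)c_{i^+}m(\eps)\inv=n(\eps)c_{i^+}n(\eps)\inv.$$
For $j>i^+$ neither $h_j$ nor $t_j$ depends on $\eps$. This proves the claim.

The limit is in $\tilde\Omega(\bi)$, since $\bU\dot s\bU$ is closed. So $P$ has no pole at $\eps=0$. The coefficient of the lowest power of $a_i$ in $P$ thus vanishes wherever $M'/M=-1$, in particular on a coset of the identity component of the kernel of $M'/M$. By linear independence of characters, two of its monomials agree on this subtorus, whence the lemma.
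\end{proof}

\subsection*{Restriction to periodic sequences}
Let $\BT$ be the torus defined by $a_{j+l}=a_j^{q_{s_j}}$ for all $j$, or equivalently by $h_{j+l}=F(h_j)$. It has coordinates $a_1,\dots,a_l$. On $\BT$ we have $t_{j+l}=t_j^{q_{s_j}}$. By Lang's theorem for $\bU^-$, each point of $\BT$ comes from a periodic sequence.

The characters $t_1,\dots,t_l$ of $\BT$ are independent. Indeed, on their common kernel the $h_j$ are determined by $h_1$, which lies in the finite group of solutions of $F(h)=s_l\dotsm s_1(h)$. Using the condition on the $q_s$, we get:
\begin{equation}\label{distinct}
\text{if $i\ne j$ and $s_i=s_j$, then $a_i/a_j$ and $t_i/t_j$ are non-trivial on $\BT$.}
\end{equation}

Let $\nu:X(\BT)\to\BR$ be an injective homomorphism. By restriction to $\BT$ it assigns a value to each Laurent monomial in the $a_j$, $j\in\BZ$. We extend it to the valuation of the field $k(a_j\mid j\in\BZ)$ which takes on a Laurent polynomial the least value of its monomials, and we do the same for $k(\BT)$. We call a rational function \emph{dominated} if it is the product of a non-zero scalar, a monomial, and some $1+R$ with $\nu(R)>0$. A dominated Laurent polynomial has only one monomial of least value, so its restriction to $\BT$ is non-zero and has the same valuation.

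\begin{lemma}\label{dominated}
Let $a'_j$ and $t'_j$ be the pull-backs to $\tilde\Omega(\bi)$ of the functions $a_j$ and $t_j$ by a composite of moves. Then all the $a'_j$ are dominated, and $\nu(t'_1),\dots,\nu(t'_l)$ are linearly independent over $\BQ$.
\end{lemma}
\begin{proof}
We proceed by induction on the number of moves. Assume the result for the $a'_j$ and $t'_j$, and let $a''_j$ and $t''_j$ be obtained after one more move. By (\ref{t}) the $t'_j$ are dominated, and their valuations can be computed on $\BT$. As moves preserve periodicity, $\nu(t'_{j+l})$ is a positive integer multiple of $\nu(t'_j)$. So any $l$ consecutive $\nu(t'_j)$ are independent. This settles the case of a shift.

Consider now a braid relation, and one of the blocks of $m$ consecutive indices to which it is applied. Within the block the $t''_j$ are rational functions of the $t'_j$, determined by an equality
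$$y_s(t'_c)\,y_r(t'_{c+1})\dotsm=y_r(t''_c)\,y_s(t''_{c+1})\dotsm.$$
Let $K$ be the field generated by these $m$ functions $t'_j$. Since their valuations are independent, every non-zero element of $K$ is dominated. By (\ref{recursion}), the $a''_j$ in the block are monomials in the $a'_i$ and the $t''_i$, so are dominated. Outside the blocks nothing changes.

It remains to see that the $\nu(t''_j)$ in the block are independent. We first check the known formula (compare \cite{Rietsch})
\begin{equation}\label{volume}
\textstyle\bigwedge\dlog t''_j=\lambda\bigwedge\dlog t'_j\quad\text{for some $\lambda\in k^\times$}.
\end{equation}
For each of the two words of length $m$, consider the fiber over $\bB_0$ of $p':\overline\cO\to\cB$. By Lemma \ref{canonical}, the inverse of the section $\prod_s\Delta_s$ of $p^{\prime\prime*}\cL$ is a rational form of top degree on this fiber. It generates $\omega(D)$ on the affine space with coordinates $t_j$, so is a scalar multiple of $\bigwedge\dlog t_j$. The complement of $D$ is an affine space common to both words, on which the two forms have the same divisor. They are thus proportional, whence (\ref{volume}).

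For $R\in K^\times$, the coefficients of $\dlog R$ in the basis $(\dlog t'_j)$ have non-negative valuation. If $\nu(R)=0$ they have positive valuation, since then $R$ is a scalar times $1+R'$ with $\nu(R')>0$. If the $\nu(t''_j)$ were dependent, some basis of the group of monomials in the $t''_j$ would contain an element of valuation $0$. This would give $\nu(\lambda)>0$ in (\ref{volume}), which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
By assumption, $\gamma$ maps a periodic sequence $(g_j\bU)$ to a periodic sequence $(g_j\theta_j\bU)$ with $\theta_j\in\bT$. We have $\theta_{j+1}=s_j(\theta_j)$ and $\theta_{j+l}=F(\theta_j)$, which leaves finitely many possibilities. Hence the Laurent polynomial $P=a_j\circ\gamma$ restricts on $\BT$ to a non-zero scalar multiple of $a_j$.

By Lemma \ref{dominated} the least value of $\nu$ on the monomials of $P$ is $\nu(a_j)$. Applying this also to $-\nu$, we see that every monomial of $P$ restricts to $a_j$ on $\BT$. By Lemma \ref{denominator} and (\ref{distinct}), no $a_i$ occurs in $P$ with a negative exponent.

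Now $a_i$ has weight $\omega_{s_i}$ for the left action of $\bT$, and $P$ has weight $\omega_{s_j}$. So each monomial of $P$ is some $a_i$ with $s_i=s_j$, and $i=j$ by (\ref{distinct}). Thus $P$ is a scalar multiple of $a_j$ on all of $\tilde\Omega(\bi)$. Since $\gamma$ is $\bG$-equivariant, it follows that it preserves the parabolic subgroup of type $S-\{s_j\}$ containing $\bB_{j+1}$. This subgroup contains also $\bB_{j+2},\dots,\bB_{j^+}$. Hence $\gamma$ preserves all the maximal parabolic subgroups which contain any given $\bB_i$, and so preserves $\bB_i$.
\end{proof}

\section{Faithfulness of the action}
We keep $\bb$ and $\bi$ as in Section \ref{sequences}. Let $\Pi$ be the set of left-divisors of the $\bb^{(m)}$, $m\ge0$. A sequence in $\Omega(\bi)$ defines a Borel subgroup $\bB(\bx)$ for each $\bx\in\Pi$. We say that two sequences are \emph{$\bx$-equivalent} if they have the same $\bB(\by)$ for all $\by\in\Pi$ such that $\bx\preccurlyeq\by$.

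\begin{proposition}\label{free}
Let $\bu,\bv\in\Pi$. If $\bu$-equivalence and $\bv$-equivalence coincide, then $\bu=\bv$.
\end{proposition}
\begin{proof}
Choose $m$ such that $\bu,\bv\preccurlyeq\bb^{(m)}$. Let $E$ be the finite set of $\bx\preccurlyeq\bb^{(m)}$ such that $\bx$-equivalence implies $\bu$-equivalence. It is closed under left-divisors. It contains $\bu$ and $\bv$ as maximal elements, since $\bB(\bx)$ is not constant on an $\bx\bs$-equivalence class.

Let $\bx\bs,\bx\bt\in E$ with $\bs\ne\bt$, and let $\bw_{s,t}$ be the lcm of $\bs$ and $\bt$. We claim that $\bx\bw_{s,t}\in E$. In an $\bx\bw_{s,t}$-equivalence class, the $\bx$-equivalence classes are parametrized by $\bB(\bx)$. After a conjugation, $\bB(\bx)$ runs over the $\lexp g\bB_0$ for $g$ in the group $\bU^-\cap\lexp{w_{s,t}}\bU$. Multiplying $g$ on the right by $y_s(k)$ preserves the $\bx\bs$-equivalence class, and similarly for $t$. The claim follows, since $y_s(k)$ and $y_t(k)$ generate this group. (This holds in any characteristic. The subgroup they generate is closed, connected and $\bT$-stable, so is a product of root subgroups. In rank two each non-simple root occurs with coefficient $\pm1$ in the commutator formula for two lower roots.)

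Thus the relation $\bx\to\bx\bs$ on $E$ is terminating and locally confluent. By the diamond lemma only one maximal element can be reached from $1$, whence $\bu=\bv$.
\end{proof}

\begin{theorem}\label{faithful}
Let $\bu$ and $\bv$ be morphisms of $\cD$ with the same source $(\bI,\bb\phi)$ and the same target, where $\bb$ is arbitrary. If $D_\bu$ and $D_\bv$ induce the same map on the set of $\bG^F$-orbits in $\bX(\bI,\bb\phi)$, then $\bu=\bv$.
\end{theorem}
\begin{proof}
Multiplying $\bu$ and $\bv$ on the right by the same morphism, we may assume that $\bu=\bb^{(n)}$ with $n$ a multiple of $\delta$. Then $D_\bu=F^n$, and $\bv$ is an endomorphism which commutes with $\bu$.

The permutation $D_\bu\inv D_\bv$ of $\bX(\bb\phi)$ preserves each fiber of the map to $\bG^F\backslash\bX(\bI,\bb\phi)$. These fibers have bounded cardinality, so $D_{\bu^e}=D_{\bv^e}$ on $\bX(\bb\phi)$ for some $e>0$. As the braid group is torsion-free \cite{immeubles}, it is enough to prove $\bu^e=\bv^e$. We may thus assume that $D_\bv=F^n$ on $\bX(\bb\phi)$.

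Let $J$ be the smallest $\phi$-stable subset of $S$ containing the support of $\bb$. It contains also the support of $\bv$. We restrict to the Borel subgroups contained in the standard parabolic subgroup $\bP_J$, which amounts to replacing $\bG$ with the derived group of a Levi subgroup. We are then in the setting of Section \ref{sequences}.

Write $D_\bv$ as a composite of moves from $\bi$ to $\bi$. A braid relation does not change the family $(\bB(\bx))_\bx$, and the shift past the first letter $s$ replaces it with $(\bB(\bs\bx))_\bx$. Hence this composite replaces $\bB(\bx)$ with $\bB(\bv\bx)$. It agrees with the shift by $nl$ on periodic sequences, so by Proposition \ref{rigid} on all sequences. Thus $\bB(\bv\bx)=\bB(\bu\bx)$ on $\Omega(\bi)$ for all $\bx\in\Pi$.

Finally, $\bu$ and $\bv$ lie in $\Pi$ and commute with $\bb^{(\delta)}$, so their right-multiples in $\Pi$ form the sets $\bu\Pi$ and $\bv\Pi$. Hence $\bu$-equivalence and $\bv$-equivalence coincide, and we conclude by Proposition \ref{free}.
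\end{proof}

\section{Application to centralizers}
We now put the two parts together.

\begin{theorem}\label{main}
Assume that $F$ is a Frobenius endomorphism. Let $(\bI,\bw\phi)$ and $(\bJ,\bw'\phi)$ be objects of $\cD$, with $\bw,\bw'\in\bW$ and $\bX(\bw\phi)$ irreducible. Then $\bv\mapsto D_\bv$ is a bijection from the set of morphisms $(\bI,\bw\phi)\to(\bJ,\bw'\phi)$ in $\cD$ onto the set of morphisms $\bX(\bI,\bw\phi)\to\bX(\bJ,\bw'\phi)$ which are composites of factors of the Frobenius.
\end{theorem}
\begin{proof}
The map is injective by Theorem \ref{faithful}, and its image contains all such composites by Corollary \ref{factor parabolic}. It remains to write a morphism $\bv\ne1$ as a product of simple morphisms between objects whose braids lie in $\bW$.

Let $\bv_1$ be the left-gcd of $\bv$ and $\bw$. It is non-trivial, since $\bv$ begins with a non-trivial simple morphism. Consider the conditions
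$$\bx\preccurlyeq\bs\bx\quad\text{for all $\bs\in\bI$},\qquad\bw\phi(\bx)\preccurlyeq\bx\bw_0.$$
They hold for $\bx=\bv$ and for $\bx=\bw$. They are stable under left-gcd, since left-multiplications, $\phi$ and conjugation by $\bw_0$ preserve left-gcds. So they hold for $\bv_1$. The first says that $\bv_1$ is a simple morphism, and the second that $\bw^{\bv_1}\in\bW$. We conclude by induction on the length, applied to $\bv_1\inv\bv$.
\end{proof}

In particular, two such varieties are linked by a chain of factors of the Frobenius if and only if the corresponding objects are cyclically conjugate. Now let
$$B^+_\bw=\{\bv\in C_{B^+}(\bw\phi)\mid\bv\inv\bI\bv=\bI,\text{ and no element of $\bI$ left-divides $\bv$}\},$$
and let $B_\bw$ be the group it generates.

\begin{corollary}\label{broue}
Let $(\bI,\bw\phi)$ be an object of $\cD$ such that some power of $\bw\phi$ is left-divisible by $\bw_\bI\inv\bw_0$.
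\begin{enumerate}
\item[(i)] The group $B_\bw$ acts faithfully on the set of $\bG^F$-orbits in $\bX(\bI,\bw\phi)$.
\item[(ii)] Assume that $F$ is a Frobenius endomorphism, that $\bw\in\bW$, and that $I$ contains no connected component of $S$. Then $\bv\mapsto D_\bv$ is an anti-isomorphism from $B^+_\bw$ onto the monoid of endomorphisms of $\bX(\bI,\bw\phi)$ which are composites of factors of the Frobenius.
\end{enumerate}
\end{corollary}
\begin{proof}
By \cite[\S5]{DM}, under our assumption $B^+_\bw$ is the monoid of endomorphisms of $(\bI,\bw\phi)$ in $\cD$. Each of its elements divides a power of the central element $\bw^{(\delta)}$, so each element of $B_\bw$ is a quotient of two elements of $B^+_\bw$. Thus (i) follows from Theorem \ref{faithful}. In (ii) the support of $\bw_\bI\inv\bw_0$ is $\bS$, so $\bX(\bw\phi)$ is irreducible and Theorem \ref{main} applies.
\end{proof}

The varieties of the Brou\'e conjecture are attached in \cite[Theorem 8.1]{DM} to roots of unity $\zeta$, and (i) applies to all of them. For $\zeta\ne1$ one has there $\bw\in\bW$, after replacing $\zeta$ with its complex conjugate if needed. So (ii) applies as well when $\bG$ is quasi-simple, $F$ is a Frobenius endomorphism and the eigenspace is non-zero. For $\zeta=1$ we have $\bw=\bw_0^2$, and Theorem \ref{factor} describes the factors of $D_{\bw_0}$ only up to an isomorphism.

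\section{An example and a question}
The monoid $B^+_\bw$ need not give all the bijective equivariant endomorphisms.

\begin{example}
Let $\bG=\mathrm{Sp}_4$, $q=2$ and $\bw=\bw_0$, so that $\phi=\Id$ and $B^+_\bw=B^+$. A Borel subgroup is a pair $(P,L)$ formed of a point of $\mathbb P^3$ and an isotropic line through it. Let $s$ be the reflection which changes the point and $t$ the one which changes the line, and let $\by=\bt\bs\bs\bt\bs$. No braid relation applies to this word, so $\bs\not\preccurlyeq\by$. We show that nevertheless $D_\by$ factors through $D_\bs$.

For $(P,L)\in\bX(\bw_0)$ we have $\bB(\bt\bs)=(P',PP')$, where $P'=F(L)\cap P^\perp$. Since $\by\bt=\bt\bs\bw_0$, we have $\bB(\by\bt)=F(\bB(\bt\bs))$. Hence $D_\by(P,L)=(Q,QR)$, where $Q=F(P')$ and $R=PP'\cap Q^\perp$.

Choose a symplectic basis such that $L=\langle e_1,e_2\rangle$, $F(L)=\langle f_1,f_2\rangle$ and $P=e_1$. The fiber of $D_\bs$ is given by $P=e_1+\eps e_2$ with $\eps^2=0$. Along it $F(L)$ and $Q=a_1e_1+a_2e_2+b_1f_1+b_2f_2$ are constant, and $P'=f_2+\eps f_1$. Thus
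$$R=(a_2+\eps a_1)(e_1+\eps e_2)+(b_1+\eps b_2)(f_2+\eps f_1)=a_2e_1+b_1f_2+\eps Q,$$
and the line $QR$ is constant. Hence $D_\by=g\circ D_\bs$ for a bijective equivariant endomorphism $g$ of $\bX(\bw_0)$. By Theorem \ref{faithful}, $g$ is not of the form $D_\bv$ with $\bv\in B^+$.
\end{example}

In this example $g$ still acts on points as the element $\bs\inv\by$ of the group $B_\bw$. This leaves the following question.

\begin{question}
Assume that some power of $\bw\phi$ is left-divisible by $\bw_0$. Does every $\bG^F$-equivariant endomorphism of $\bX(\bw\phi)$ through which some power of $F$ factors act on points as an element of $B_\bw$?
\end{question}

Corollary \ref{identity} holds for such an endomorphism. But its fibers need not be contained in the schemes $\cB_{[\bB]}$, so Lemma \ref{span} does not apply, and we do not know the answer.

\end{document}
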